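\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\title{Essential locally conformally K\"ahler manifolds:\\
bounded cohomology and the canonical foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove structure results for compact locally conformally K\"ahler manifolds
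without any symmetry assumption. Suppose that the fundamental group satisfies
the strong Novikov conjecture, as all linear and all hyperbolic groups do, and
that the Lee form is not exact. We show that the simplicial volume vanishes,
and that bounded classes of codimension one vanish in cohomology as well.
If the manifold is rationally essential, then it carries a canonical, possibly
singular, transversally K\"ahler holomorphic foliation, and one of two cases
occurs. Either the Lee class is non-trivial on an amenable normal subgroup, as
for Vaisman manifolds, or it is the modular character of a Lie group of
transversal isometries, as for Inoue surfaces. We also show, with no hypothesis
on the fundamental group, that a compact locally conformally K\"ahler manifold
which dominates a negatively curved manifold is projective.
\end{abstract}

\tableofcontents

\section*{Introduction}

A Hermitian manifold $(M,\omega,J)$ of complex dimension $n\ge 2$ is called
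locally conformally K\"ahler (lcK) if
\[ d\omega=\lambda\wedge\omega \]
for a closed $1$-form $\lambda$, the Lee form. We call the structure
\emph{strict} if $\lambda$ is not exact. Two kinds of compact examples come
from Lie groups. On Vaisman manifolds the Lee form is parallel and $\omega$ is
exact for the twisted differential $d_\lambda=d-\lambda\wedge$. On Inoue
surfaces and Oeljeklaus--Toma manifolds \cite{OT} the twisted class $[\omega]$
is non-zero, and the Lee class is prescribed by the determinant of a linear
representation of the fundamental group. Both kinds carry a transversally
K\"ahler foliation.

Under homogeneity assumptions such structure can be recovered by Lie theory.
Alekseevsky, Cort\'es, Hasegawa and Kamishima \cite{ACHK} proved that
$[\omega]=0$ on a homogeneous lcK manifold of a reductive group, and that the
manifold is Vaisman if the normalizer of the isotropy group is compact; see
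also \cite{HK,AHK}. Much less is known without symmetry. Kokarev and Kotschick
\cite{KK} obtained topological restrictions from harmonic maps, under an
additional condition on the Lee form. The degree of the Lee class was recently
shown to be positive in general \cite{PSY,GO}. The book \cite{OV} surveys the
subject. Here we replace homogeneity by a topological hypothesis. We call $M$
\emph{essential} if its fundamental class has non-zero image in
$H_{2n}(\pi_1M,\bQ)$. Every compact aspherical manifold is essential.

The article is organized as follows. In the first section we introduce
\emph{tempered maps}. These are equivariant meromorphic maps from the universal
covering to the projective space of a tempered unitary representation. On a
strict lcK manifold they never have maximal rank. In the second section we show
that they exist on essential lcK manifolds whose fundamental group satisfies
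the strong Novikov conjecture (Theorem~\ref{existence}). The K\"ahler metric on
the universal covering is incomplete and is not invariant under the deck group.
The main point is that the Dirac operator and the K\"ahler identities
nevertheless descend to $M$, provided forms of different degrees are given
suitable different weights.

In the third section we prove that a bounded cohomology class of degree at
least $2n-1$ of any group satisfying the strong Novikov conjecture pulls back
to zero on every compact strict lcK manifold (Theorem~\ref{bounded}). In
particular, a compact strict lcK manifold, whatever its fundamental group, has
no map of non-zero degree to a closed negatively curved manifold, to a closed
locally symmetric space of non-compact type, or to the product of one of these
with a circle. In the last section we prove the structure theorem
(Theorem~\ref{main}). A tempered map determines a transversally K\"ahler
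foliation with leaves of dimension $m\ge1$, a Lie group $G$ of transversal
isometries and an infinite amenable normal subgroup $\Lambda\subset\pi_1M$.
Either $\lambda$ is non-trivial on $\Lambda$, or
\[ \int_\gamma\lambda=\frac1m\log|\det\Ad_G\gamma|\quad
\text{for all }\gamma\in\pi_1M,\qquad\text{and}\qquad[\omega]^m\neq0 .\]
As a consequence, the vanishing of $[\omega]$ proved in \cite{ACHK} holds for
all strict lcK structures, invariant or not, on a large class of aspherical
manifolds (Corollary~\ref{exact}).

Several ideas are taken from K\"ahler geometry. The use of $L^2$ forms on
infinite coverings goes back to Gromov \cite{G2}, see also \cite{BrC}. The link
between the Novikov conjecture and the bottom of the spectrum is explained in
\cite{Lo}. The work closest to ours in method is \cite{OAI}. There, on compact
K\"ahler manifolds, zero in the Dolbeault spectrum yields holomorphic tensors
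with Hilbert coefficients, their exterior powers yield maps to Hilbert
projective spaces, and the monodromy on the image germs is studied. We follow
that pattern, but use no result of \cite{OAI}. Section~3 adapts Gromov's
smoothing technique \cite{G1}. The amenability argument is in the spirit of
Carri\`ere \cite{C} and rests on \cite{BG}. The integration over the leaves in
Section~4 extends an argument of \cite{OPV} from compact fibres to non-closed
leaves.

Our results fall short of a classification. We do not know how to remove the
Novikov hypothesis, and we do not show that the first case of
Theorem~\ref{main} leads to Vaisman manifolds. When $\pi_1M$ is amenable, we do
not exclude that all tempered maps are constant, so we obtain no restriction on
solvmanifolds.

\section{Locally conformally K\"ahler manifolds and tempered maps}

\subsection{The K\"ahler covering}

Throughout, $(M,\omega,J)$ is a compact connected lcK manifold of complex
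dimension $n\ge2$, with universal covering $\tM$ and fundamental group
$\Gamma$. Choose a function $h$ on $\tM$ with $dh=-\lambda$. Then
$\Omega=e^h\omega$ is a K\"ahler form on $\tM$, and
\[ \gamma^*h=h+\log\rho(\gamma),\qquad \gamma^*\Omega=\rho(\gamma)\,\Omega,
\qquad \rho(\gamma)=\exp\Big(-\int_\gamma\lambda\Big). \]
The structure is strict if and only if the character $\rho$ is non-trivial.

\begin{Def}
Let $\pi$ be a unitary representation of $\Gamma$ on a Hilbert space $V$.
A $V$-valued form $a$ on $\tM$ has \emph{weight} $w\in\bR$ if
$\gamma^*a=\rho(\gamma)^w\pi(\gamma)a$ for all $\gamma\in\Gamma$.
\end{Def}

The same term is used for scalar forms, with $\pi$ trivial. Multiplication by
$e^{wh}$ identifies the complex of forms on $M$, with differential
$d_{w\lambda}$, and the complex of scalar forms of weight $w$, with
differential $d$.

\subsection{Tempered representations}

Let $Q$ be a countable group, and fix a free ultrafilter $\cU$ on $\mathbb N$.
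The ultrapower $V^\cU$ of a Hilbert space $V$ is the Hilbert space of bounded
sequences in $V$, modulo those which tend to zero along $\cU$.

\begin{Def}
A unitary representation of $Q$ is \emph{tempered} if it is a subrepresentation
of $\ell^2(Q,K)^\cU$ for some Hilbert space $K$, where $Q$ acts by left
translations.
\end{Def}

Tensor products and exterior powers of tempered representations are tempered.
Indeed, $V^\cU\otimes W^\cU\subset(V\otimes W)^\cU$, and a tensor product of
multiples of the regular representation is again such a multiple. We use
temperedness only through the following lemma.

\begin{Lem}\label{transfer}
Let $\cH$ be a tempered representation of $Q$, $C\subset\cH$ a compact set of
unit vectors, $S\subset Q$ a finite set and $\delta>0$. Then there is a smooth
$2$-Lipschitz map $A:\cH\to\ell^2(Q,\bR)$, whose values are supported in a
fixed finite set, such that $A(zv)=A(v)$ for $|z|=1$ and
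\[ \big|\,\|A(v)\|-1\big|\le\delta,\qquad \|A(qv)-qA(v)\|\le\delta
\qquad(v\in C,\ q\in S). \]
\end{Lem}

\begin{proof}
Choose a fine finite net $\{v_i\}$ in $C$, and let $W$ be the span of the
vectors $v_i$ and $qv_i$, $q\in S$. Representing a basis of $W$ by sequences,
we obtain linear maps $T_j:W\to\ell^2(Q,K)$. Along $\cU$ they are
asymptotically isometric and satisfy $\|T_j(qv_i)-qT_jv_i\|\to0$. Let $T$ be
the orthogonal projection to $W$ followed by a suitable $T_j$. The map
$v\mapsto(\|(Tv)(q)\|_K)_{q\in Q}$ is $2$-Lipschitz and invariant under
multiplication by phases. It satisfies the two estimates with $\delta/2$,
because taking pointwise norms is $1$-Lipschitz and commutes with $Q$.

Now put $A(v)(q)=(\|(Tv)(q)\|^2+\varepsilon^2)^{1/2}$ for $q$ in a large finite
set, and $A(v)(q)=0$ otherwise. For small $\varepsilon$, this changes the map
arbitrarily little on the compact set $C\cup SC$.
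\end{proof}

\subsection{Tempered maps}

By a \emph{modification} of $M$ we mean a bimeromorphic holomorphic map
$N\to M$ from a compact complex manifold. It induces an isomorphism of
fundamental groups and an injection of real cohomology. We pull back $h$ and
$\Omega$ to the universal covering $\tN$ without change of notation.

\begin{Def}
Let $\varphi:\Gamma\to Q$ be a homomorphism. A \emph{tempered map} for
$\varphi$ consists of a modification $N\to M$, a tempered representation $\cH$
of $Q$ and a $\varphi$-equivariant holomorphic map $\Phi:\tN\to\bP(\cH)$ to the
space of lines in $\cH$. Its \emph{rank} $k$ is the maximal complex rank of
$d\Phi$. If $\varphi$ is not mentioned, it is the identity of $\Gamma$.
\end{Def}

The pull-back $\sigma$ of the Fubini--Study form is a smooth closed
semi-positive $(1,1)$-form on $N$. We write $|\cdot|_\sigma$ for the associated
semi-norm on tangent vectors, and we fix a Riemannian metric on $N$ such that
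$|\cdot|_\sigma\le|\cdot|$.

\begin{Prop}\label{rank}
If $M$ has a tempered map of rank $n$, then $\lambda$ is exact and $M$ is
projective.
\end{Prop}

\begin{proof}
The Hermitian line bundle $\Phi^*\mathcal O(1)$ descends to $N$. Its curvature
is a positive multiple of $\sigma$, hence semi-positive everywhere and positive
somewhere. By the solution of the Grauert--Riemenschneider conjecture
\cite{S,D}, $N$ is Moishezon, and so is $M$. Therefore $M$ satisfies the
$dd^c$-lemma \cite{DGMS}.

We conclude by Vaisman's argument \cite{V}. The real $(1,1)$-form $d^c\lambda$
is exact, so $d^c\lambda=dd^cf$ for a function $f$. After replacing $\omega$ by
$e^{-f}\omega$ we have $d^c\lambda=0$. Then
\[ dd^c\omega^{n-1}=(n-1)^2\,dh\wedge d^ch\wedge\omega^{n-1}, \]
and integration over $M$ gives $\lambda=0$. So $M$ is K\"ahler and Moishezon,
hence projective.
\end{proof}

\section{Existence of tempered maps}

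A countable group $Q$ satisfies the \emph{strong Novikov conjecture} if the
assembly map $K_*(BQ)\to K_*(C^*_rQ)$ is rationally injective. This holds for
the fundamental groups of complete non-positively curved manifolds \cite{Ka}.
It also holds for all groups which embed coarsely in Hilbert space \cite{STY}.
Among these are the amenable groups, the hyperbolic groups and the linear
groups \cite{GHW}. By the K\"unneth formula, the property passes from $Q$ to
$Q\times\bZ$.

In this section we prove the following theorem.

\begin{Th}\label{existence}
Let $\varphi:\Gamma\to Q$ be a homomorphism to a group satisfying the strong
Novikov conjecture. If $\varphi_*[M]\neq0$ in $H_{2n}(Q,\bQ)$, then there is a
tempered map for $\varphi$.
\end{Th}

\subsection{A Dirac operator with weights}

Put $V=\ell^2(Q)$, with $\Gamma$ acting through $\varphi$. In this subsection,
pointwise norms, the volume form $dv$ and the operator $\db^*$ refer to the
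K\"ahler form $\Omega$. The operators $\partial$ and $\db$ preserve weights,
whereas $\db^*$ lowers them by one. If $a$ and $b$ are $p$-forms of weights $w$
and $w'$, then the scalar form $\langle a,b\rangle\,dv$ has weight
\begin{equation}\label{pairing}
w+w'-p+n .
\end{equation}
When this number is zero, the form can be integrated over $M$. The usual
integration by parts is then valid, since the form to which Stokes' theorem is
applied also has weight zero.

Let $\mathcal A^q$ and $\mathcal B^q$ be the spaces of smooth $V$-valued
$(0,q)$-forms of weights $(q+1-n)/2$ and $(q-n)/2$, respectively. Then $\db$
maps $\mathcal A^q$ to $\mathcal B^{q+1}$, and $\db^*$ maps $\mathcal A^q$ to
$\mathcal B^{q-1}$. So we have an operator
\[ D=\db+\db^*:\ \bigoplus_q\mathcal A^q\longrightarrow\bigoplus_q\mathcal B^q .\]
For $a\in\mathcal A^q$, and for any $p$-form $b$ of weight $(p-n)/2$, we put
\[ \|a\|_{\mathcal A}^2=\int_Me^{-h}|a|^2dv,\qquad \|b\|^2=\int_M|b|^2dv .\]
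Dividing each form of weight $w$ by $e^{wh}$, we identify both $\mathcal A^q$
and $\mathcal B^q$ with the space of $(0,q)$-forms on $M$ with values in the
flat bundle $\tM\times_\Gamma V$. The two norms become the $L^2$ norm of
$\omega$. The operator $D$ becomes the twisted Dolbeault--Dirac operator of
$(M,\omega)$, plus a term of order zero which does not involve the
coefficients.

\begin{Lem}\label{identity}
For $a=\sum a_q$ with $a_q\in\mathcal A^q$ we have
$\|Da\|^2=\sum_q\|\partial a_q\|^2$.
\end{Lem}

\begin{proof}
By \eqref{pairing}, all the integrands below have weight zero. The cross terms
vanish, since
\[ \int_M\langle\db a_{q-1},\db^*a_{q+1}\rangle\,dv
 =\int_M\langle\db^2a_{q-1},a_{q+1}\rangle\,dv=0 .\]
As $\Omega$ is K\"ahler, we have $\Delta_{\db}=\Delta_\partial$. Moreover,
$\partial^*a_q=0$ for reasons of type. Thus
\[ \|\db a_q\|^2+\|\db^*a_q\|^2=\int_M\langle\Delta_{\db}a_q,a_q\rangle\,dv
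=\int_M\langle\Delta_\partial a_q,a_q\rangle\,dv=\|\partial a_q\|^2 .\qedhere\]
\end{proof}

The operator $D$ is not self-adjoint, so a lower bound for it does not
immediately make it invertible. The next proof gets around this by using both
chiral halves of $D$.

\begin{Lem}\label{nogap}
Under the assumptions of Theorem~\ref{existence}, there is no $c>0$ such that
$\|Da\|\ge c\|a\|_{\mathcal A}$ for all $a$.
\end{Lem}

\begin{proof}
The same formula defines $D$ with coefficients in the flat bundle with fibre
$C^*_rQ$. Let $D^+$ and $D^-$ be its restrictions to forms of even and odd
degree. They are elliptic, and so have indices in $K_0(C^*_rQ)$ which depend
only on their symbols \cite{MF}. In particular $\Ind D^-=-\Ind D^+$.

Furthermore, $\Ind D^+$ is the image under the assembly map of $\varphi_*[\db]$,
where $[\db]$ is the Dolbeault class in the K-homology of $M$ \cite{Ka}. The
Chern character of $\varphi_*[\db]$ is $\varphi_*(\mathrm{Td}(M)\cap[M])$.
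Its component of degree $2n$ is $\varphi_*[M]\neq0$. Hence $\Ind D^+\ne0$.

Suppose that the lower bound holds. The representation of $C^*_rQ$ on
$\ell^2(Q)$ is faithful, so the operators $(D^\pm)^*D^\pm$ on the Hilbert
$C^*_rQ$-modules are strictly positive as well. Therefore $D^\pm$ is injective
with closed range, its cokernel $P^\pm$ is a finitely generated projective
module, and $\Ind D^\pm=-[P^\pm]$. It follows that $[P^+]+[P^-]=0$. The
canonical trace of $C^*_rQ$ is faithful, so it is positive on every non-zero
finitely generated projective module. Thus $P^+=P^-=0$, which contradicts
$\Ind D^+\neq0$.
\end{proof}

\subsection{Holomorphic forms with tempered coefficients}

\begin{Prop}\label{form}
Under the assumptions of Theorem~\ref{existence}, there is, for some $q\ge0$, a
non-zero holomorphic $q$-form $s$ on $\tM$ of weight $(q+1-n)/2$ with values in
$V^\cU$.
\end{Prop}

\begin{proof}
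By Lemmas~\ref{identity} and \ref{nogap}, there are $q$ and
$a_j\in\mathcal A^q$ with $\|a_j\|_{\mathcal A}=1$ and $\|\partial a_j\|\to0$.
The complex conjugates $s_j=\bar a_j$ are $V$-valued $(q,0)$-forms. They can be
regarded as sections of a holomorphic Hermitian bundle on $M$, which is the
tensor product of a bundle of finite rank and a flat unitary Hilbert bundle.
They have $L^2$ norm one, and $\db s_j\to0$ in $L^2$.

Let $\Box$ be the $\db$-Laplacian on sections of this bundle, and replace $s_j$
by $e^{-\Box}s_j$. By the spectral theorem, the $L^2$ norms still tend to one,
$\db s_j$ still tends to zero, and $\Box^ls_j$ is bounded in $L^2$ for every
$l$. Locally $\Box$ is a finite elliptic system tensored with the identity of
$V$, so the usual elliptic and Sobolev estimates apply. Hence the $s_j$ are
bounded in $C^2$, and $\db s_j\to0$ uniformly on $M$.

It follows that $s(x)=(s_j(x))_j$ defines a $C^1$ form with values in $V^\cU$,
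and that $\db s=0$. Choose points $x_j\in M$ at which $|s_j|$ is bounded away
from zero. By equicontinuity, $s$ does not vanish at their limit along $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Regard $s$ as a holomorphic map from the bundle $E=\wedge^qT\tM$ to $V^\cU$
which is linear on the fibres. Let $r\ge1$ be its maximal rank, and put
$\cH=\wedge^rV^\cU$. This representation is tempered. The section $\wedge^rs$
of $\Hom(\wedge^rE,\cH)$ is not identically zero and has rank at most one at
every point.

Its scalar coefficients generate a sheaf of ideals. This sheaf is coherent,
because increasing families of coherent ideals are stationary on compact sets.
It is $\Gamma$-invariant and so descends to $M$. By Hironaka's theorem, there
is a modification $N\to M$ on which it becomes the ideal of a divisor with
normal crossings.

Locally on $\tN$ we then have $\wedge^rs=f\hat s$, where $f$ is an equation of
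this divisor. By Cauchy's formula $\hat s$ is holomorphic, and by construction
it vanishes nowhere. So $\hat s$ has rank exactly one at each point. Its image
is a line in $\cH$ which depends holomorphically and equivariantly on the
point. This is the required map $\Phi$.
\end{proof}

\section{Bounded cohomology of locally conformally K\"ahler manifolds}

A class in $H^d(Q,\bR)$ is called \emph{bounded} if it is represented by a
bounded cocycle.

\begin{Prop}\label{smoothing}
Suppose that $\varphi:\Gamma\to Q$ has a tempered map of rank $k$. Then
$\varphi^*c=0$ in $H^d(M,\bR)$ for every bounded class $c\in H^d(Q,\bR)$ with
$d>2k$.
\end{Prop}

\begin{proof}
It suffices to prove this on $N$. Choose a smooth function $\chi\ge0$ on $\tN$,
supported in a compact set $K$, with $\sum_\gamma\chi(\gamma^{-1}x)=1$. Let $C$
be the set of unit vectors in the lines $\Phi(x)$, $x\in K$. Let $S$ be the
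finite set of those $\varphi(\gamma)$ for which $\gamma K$ meets $K$. For
$0<\delta<1/4$, take $A$ as in Lemma~\ref{transfer} and put
\[ F_\gamma(x)=\varphi(\gamma)A\big(e(\gamma^{-1}x)\big),\qquad
F(x)=\sum_\gamma\chi(\gamma^{-1}x)F_\gamma(x), \]
where $e(y)$ is any unit vector in $\Phi(y)$. These maps are well defined and
smooth, since $A$ is invariant under phases. The map $F:\tN\to\ell^2(Q,\bR)$ is
equivariant.

At a given point, the phase of $e$ can be chosen so that
$\|de(v)\|=|v|_\sigma$. Hence $\|dF_\gamma(v)\|\le2|v|_\sigma$. On
$\gamma K\cap\gamma'K$ we have $\|F_\gamma-F_{\gamma'}\|\le\delta$. Since the
differentials of the functions $\chi(\gamma^{-1}x)$ add up to zero, we obtain
\[ \|F\|\ge\tfrac12,\qquad \|dF(v)\|\le2|v|_\sigma+c_1\delta|v| .\]
Here and below, the constants $c_i$ do not depend on $\delta$. The functions
$p_q=F(q)^2/\|F\|^2$, $q\in Q$, form a locally finite equivariant partition of
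unity on $\tN$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ell1}
\sum_q|dp_q(v)|\le\frac{2\|dF(v)\|}{\|F\|}\le8|v|_\sigma+4c_1\delta|v| .
\end{equation}

Represent $c$ by a bounded invariant alternating cocycle on $Q^{d+1}$. By the
\v Cech--de Rham formula, the closed form
\[ \sum_{q_0,\dots,q_d}c(q_0,\dots,q_d)\;p_{q_0}\,
dp_{q_1}\wedge\dots\wedge dp_{q_d} \]
on $N$ represents $\varphi^*c$, up to a non-zero factor depending only on $d$.
The null space of $|\cdot|_\sigma$ has real codimension at most $2k<d$ at every
point. So every tangent $d$-plane has an orthonormal basis whose first vector
is null. By \eqref{ell1}, the value of our form on this basis is at most
$c_2\delta$ in absolute value. Since $\delta$ is arbitrary, $\varphi^*c$
vanishes on every cycle.
\end{proof}

\begin{Th}\label{bounded}
Let $M$ be a compact lcK manifold of complex dimension $n$, and let
$\varphi:\pi_1M\to Q$ be a homomorphism to a group satisfying the strong
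Novikov conjecture. Suppose that $\varphi^*c\neq0$ in $H^d(M,\bR)$ for some
bounded class $c$ of degree $d\ge2n-1$. Then the Lee form is exact and $M$ is
projective.
\end{Th}

\begin{proof}
If $d=2n$, then $\varphi_*[M]\neq0$. If $d=2n-1$, then Poincar\'e duality gives
a class $a\in H^1(M,\bZ)$ with $a\cup\varphi^*c\neq0$. In this case we replace
$\varphi$ by $(\varphi,a):\Gamma\to Q\times\bZ$, and $c$ by its pull-back to
$Q\times\bZ$. Then again $\varphi_*[M]\ne0$.

By Theorem~\ref{existence} there is a tempered map for $\varphi$. By
Proposition~\ref{smoothing} its rank satisfies $2k\ge d\ge2n-1$. So $k=n$, and
Proposition~\ref{rank} applies.
\end{proof}

The simplicial volume of a closed oriented manifold is positive if and only if
some bounded class of its fundamental group is non-zero on the fundamental
class \cite{G1}. This gives the first of the following two corollaries.

\begin{Cor}
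A compact strict lcK manifold whose fundamental group satisfies the strong
Novikov conjecture has simplicial volume zero.
\end{Cor}

\begin{Cor}\label{domination}
Let $P$ be a closed oriented manifold which is a product of negatively curved
manifolds and locally symmetric spaces of non-compact type. If a compact lcK
manifold $M$ has a map of non-zero degree to $P$ or to $S^1\times P$, then $M$
is projective and its lcK metric is globally conformally K\"ahler.
\end{Cor}

\begin{proof}
The manifold $P$ is non-positively curved, so $\pi_1P$ satisfies the strong
Novikov conjecture. Its simplicial volume is positive \cite{G1,LS,B}, so its
top cohomology class is bounded. A map of non-zero degree is injective on real
cohomology. Now apply Theorem~\ref{bounded}.
\end{proof}

\noindent{\bf Remark:} These restrictions come from the complex structure. If
$P$ is a contact manifold, for example an oriented hyperbolic $3$-manifold,
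then $S^1\times P$ has a locally conformally symplectic structure with
non-exact Lee form, see \cite[Section~1.3]{ACHK}.

\section{The canonical foliation and the Lee class}

\subsection{The transversal group}

From now on $M$ is strict and $\Phi:\tN\to\bP(\cH)$ is a tempered map for the
identity of $\Gamma$. Let $k$ be its rank. By Proposition~\ref{rank},
\[ m:=n-k\ge1 .\]
Let $N^\circ\subset N$ be the set where $N\to M$ is a local isomorphism and
$d\Phi$ has rank $k$. Its complement is a proper analytic subset, and we also
regard $N^\circ$ as a subset of $M$. Its preimage $\tN^\circ\subset\tN$ is
connected. The kernel of $d\Phi$ defines a holomorphic foliation $\mathcal F$
of dimension $m$ on $N^\circ$, with transversal K\"ahler form $\sigma$.

Consider the set of all germs of $k$-dimensional complex submanifolds of
$\bP(\cH)$, at all points. We topologize it so that the germs of any one
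submanifold form an open set. By analytic continuation this is a Hausdorff
complex manifold, and the Fubini--Study form induces a K\"ahler form on it. For
$x\in\tN^\circ$, let $\Psi(x)$ be the germ at $\Phi(x)$ of the image of a small
neighbourhood of $x$. Let $(Y,\omega_Y)$ be the connected component which
contains these germs. Then $\Gamma$ acts on $Y$ by holomorphic isometries, and
\[ \Psi:\tN^\circ\to Y \]
is an equivariant holomorphic submersion with $\Psi^*\omega_Y=\sigma$.

The manifold $Y$ need not be complete. Nevertheless its isometry group, like
that of any connected Riemannian manifold, is a Lie group acting properly.

\begin{Def}
The \emph{transversal group} $G$ is the closure of the image of $\Gamma$ in the
isometry group of $Y$. We denote by $G^0$ its identity component and by
$\Lambda\subset\Gamma$ the preimage of $G^0$.
\end{Def}

Since $G^0$ is open in $G$, the image of the normal subgroup $\Lambda$ is dense
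in $G^0$, and $\Gamma/\Lambda\cong G/G^0$.

\begin{Prop}\label{amenable}
The group $G^0$ is solvable and $\Lambda$ is amenable.
\end{Prop}

\begin{proof}
Fix $y\in Y$, and let $e$ be a unit vector in the line at which the germ $y$ is
based. The kernel $\Gamma_0$ of $\Gamma\to G$ preserves $e$ up to phases. By
Lemma~\ref{transfer} it has almost invariant vectors in $\ell^2(\Gamma)$, which
is a multiple of its regular representation. So $\Gamma_0$ is amenable, and it
remains to show that $G^0$ is solvable.

Suppose it is not, and let $R$ be its radical. A dense subgroup of a
non-trivial connected semisimple Lie group contains a dense free subgroup of
rank two \cite{BG}. So the image of $\Lambda$ in $G^0$ contains a free group
$F$ of rank two whose projection to $G^0/R$ is dense. By Auslander's theorem
\cite[Theorem~8.24]{R}, the closure of the projection of a discrete subgroup
has solvable identity component. Hence $F$ is not discrete.

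Take an element $a\neq1$ of $F$ close to the identity. Its conjugates by the
two generators of $F$ are also close to the identity. They cannot both commute
with $a$, because maximal cyclic subgroups of $F$ are malnormal. Thus there are
non-commuting elements of $F$ arbitrarily close to the identity. Their lifts
$\gamma_1,\gamma_2\in\Gamma$ freely generate a free group and move $e$, up to
phases, arbitrarily little. By Lemma~\ref{transfer}, a multiple of the regular
representation of the free group of rank two then has unit vectors which are
moved arbitrarily little by both generators. This contradicts the
non-amenability of the free group.
\end{proof}

\subsection{The structure theorem}

\begin{Th}\label{main}
Let $(M,\omega,J)$ be a compact essential strict lcK manifold whose fundamental
group $\Gamma$ satisfies the strong Novikov conjecture. Then $M$ has a tempered
map. For every tempered map, the foliation $\mathcal F$ has dimension $m\ge1$,
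the normal subgroup $\Lambda\subset\Gamma$ is infinite and amenable, and
exactly one of the following holds.
\begin{enumerate}
\item[(i)] The Lee class is non-trivial on $\Lambda$.
\item[(ii)] The Lee class is trivial on $\Lambda$, the solvable Lie group $G^0$
has positive dimension, and
\begin{equation}\label{modular}
\int_\gamma\lambda=\frac1m\log|\det\Ad_G\gamma|\qquad(\gamma\in\Gamma).
\end{equation}
Moreover, $\lambda$ has a bounded primitive on each leaf of $\mathcal F$, and
$[\omega]^m\neq0$ in the cohomology of $d_{m\lambda}$. In particular, $\omega$
is not $d_\lambda$-exact.
\end{enumerate}
\end{Th}

The existence of a tempered map is Theorem~\ref{existence}, and amenability is
Proposition~\ref{amenable}. In case (i) the group $\Lambda$ is infinite, since
it has a non-zero homomorphism to $\bR$. For the rest of this subsection we
assume that $\rho|_\Lambda=1$, and we prove the assertions in (ii). Note that
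$\rho$ then factors through $\Gamma/\Lambda\cong G/G^0$. So it defines a
locally constant character of $G$, which we again denote by $\rho$.

The leaves of $\mathcal F$ may accumulate on $N\setminus N^\circ$. The
following key lemma shows that $h$ remains bounded when they do.

\begin{Lem}\label{escape}
For every compact set $K\subset Y$, the function $h$ is bounded on
$\Psi^{-1}(K)$.
\end{Lem}

\begin{proof}
Choose $r>0$ such that the closed $r$-neighbourhood $K_r$ of $K$ in $Y$ is
compact. Since $N$ is compact, there is a compact set $C\subset\tN^\circ$ whose
$\Gamma$-orbit meets every open ball of radius $r$ in $\tN$.

Let $x\in\Psi^{-1}(K)$, and choose $\gamma\in\Gamma$ and $z\in C$ with
$\mathrm{dist}(x,\gamma z)<r$. The complement of $\tN^\circ$ has real
codimension at least two. So $x$ and $\gamma z$ are joined by a path of length
less than $r$ inside $\tN^\circ$. As $\Psi$ does not increase lengths, we have
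$\gamma\Psi(z)\in K_r$. By properness, the image of $\gamma$ lies in a compact
subset of $G$ which does not depend on $x$. Hence $\log\rho(\gamma)$ is
bounded, and so is $h(\gamma z)=h(z)+\log\rho(\gamma)$. Since $dh$ is bounded
on $\tN$, the lemma follows.
\end{proof}

Let $dg$ be a right invariant Haar measure on $G$. For a smooth compactly
supported form $\beta$ on $Y$, we define
\[ \beta^\flat=\int_G\rho(g)^m\,\Psi^*g^*\beta\;dg .\]
By properness, $\beta^\flat$ is a smooth form on $\tN^\circ$ and
$d(\beta^\flat)=(d\beta)^\flat$. By right invariance, $\beta^\flat$ has weight
$-m$. Therefore $\beta^\flat\wedge\Omega^m$ descends to $N^\circ$.

\begin{Lem}\label{bound}
We have $|\beta^\flat|\le c\,e^{-mh}$ for a constant $c$ depending on $\beta$.
In particular, $\beta^\flat\wedge\Omega^m$ is bounded on $N^\circ$.
\end{Lem}

\begin{proof}
Let $K$ be the support of $\beta$, let $x\in\tN^\circ$, and put
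$G_x=\{g\in G: g\Psi(x)\in K\}$. This set is contained in a right translate of
the compact set $\{g:gK\cap K\ne\emptyset\}$. So its measure is bounded
independently of $x$. We also have $|\Psi^*g^*\beta|\le c'\sup|\beta|$, with
$c'$ depending only on $n$.

Let $U$ be a compact symmetric neighbourhood of the identity in $G^0$. By
density, any $g\in G_x$ lies in $U\gamma$ for some $\gamma\in\Gamma$. Then
$\rho(g)=\rho(\gamma)$ and $\Psi(\gamma x)\in UK$. By Lemma~\ref{escape}, the
number $\log\rho(g)+h(x)=h(\gamma x)$ is bounded independently of $x$ and $g$.
This proves the estimate.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For a compactly supported form $\beta$ of top degree $2k$ on $Y$, put
\[ I(\beta)=\int_{N^\circ}\beta^\flat\wedge\Omega^m .\]
Stokes' theorem holds on $N^\circ$ for bounded forms with bounded differential.
Indeed, $N\setminus N^\circ$ is a proper analytic subset, so it can be cut off
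by functions whose differentials tend to zero in $L^1$. Since $\Omega$ is
closed, Lemma~\ref{bound} shows that $I(d\beta')=0$ for every compactly
supported $(2k-1)$-form $\beta'$. As $Y$ is connected and oriented, it follows
that
\begin{equation}\label{constant}
I(\beta)=c_0\int_Y\beta
\end{equation}
for a constant $c_0$. To see that $c_0>0$, take $\beta=f\omega_Y^k$, where
$f\ge0$ does not vanish on the whole image of $\Psi$, and use that
$\sigma^k\wedge\Omega^m>0$ on $\tN^\circ$.

Left translation by $a\in G$ multiplies a right Haar measure by $|\det\Ad a|$.
Substituting $g\mapsto a^{-1}g$ in the definition of $(a^*\beta)^\flat$, we find
\[ (a^*\beta)^\flat=\rho(a)^{-m}\,|\det\Ad a|^{-1}\,\beta^\flat .\]
On the other hand $\int_Ya^*\beta=\int_Y\beta$, since $a$ is holomorphic. So
\eqref{constant} gives
\[ \rho(a)^m\,|\det\Ad a|=1\qquad(a\in G), \]
which is \eqref{modular}. Since $\rho$ is non-trivial, $G^0$ has positive
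dimension. Hence $\Lambda$, whose image is dense in $G^0$, is infinite.

Suppose that $[\omega]^m=0$. Then $\Omega^m=d\zeta$ for a smooth form $\zeta$
of weight $m$. A form $\beta$ of top degree is closed, so
$\beta^\flat\wedge\Omega^m=d(\beta^\flat\wedge\zeta)$. The form
$\beta^\flat\wedge\zeta$ descends to $N^\circ$ and is bounded by
Lemma~\ref{bound}. This gives $I=0$, contrary to $c_0>0$.

Finally, a leaf of $\mathcal F$ is covered by a connected component of a fibre
of $\Psi$. The stabilizer of this component in $\Gamma$ maps to a compact
isotropy subgroup of $G$, so $\rho$ is trivial on it. Thus $-h$ descends to a
primitive of $\lambda$ on the leaf, and it is bounded by Lemma~\ref{escape}.
\end{proof}

\subsection{Consequences and examples}

Among the foliations in Theorem~\ref{main} there is a distinguished one.

\begin{Prop}
Under the assumptions of Theorem~\ref{main}, all tempered maps whose rank is
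maximal define the same foliation outside a proper analytic subset. This
\emph{canonical foliation} depends only on the complex manifold $(M,J)$, and it
is preserved by all biholomorphisms.
\end{Prop}

\begin{proof}
Let $\Phi$ have the largest rank among tempered maps, and let $\Phi'$ be
another tempered map. On a common modification, the Segre product
$\Phi\otimes\Phi'$ is a tempered map, and the kernel of its differential is
$\ker d\Phi\cap\ker d\Phi'$. By maximality, $\ker d\Phi\subset\ker d\Phi'$ at
the generic point. This proves the first statement. The others follow because
the notion of a tempered map involves only the complex manifold $(M,J)$.
\end{proof}

\begin{Cor}\label{exact}
Let $(M,\omega,J)$ be a compact aspherical strict lcK manifold. Suppose that
$\Gamma$ satisfies the strong Novikov conjecture and that all its amenable
subgroups are virtually nilpotent. Then $\lambda$ is non-trivial on a virtually
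nilpotent normal subgroup of $\Gamma$, and the cohomology of $d_\lambda$
vanishes in all degrees. In particular, $\omega=d_\lambda\phi$ for a $1$-form
$\phi$.
\end{Cor}

\begin{proof}
Suppose that case (ii) of Theorem~\ref{main} holds, and choose $\gamma$ with
$\rho(\gamma)\ne1$. The group generated by $\gamma$ and $\Lambda$ is amenable,
so it has a nilpotent subgroup of finite index. The closure of the image of
this subgroup in $G$ is nilpotent and contains $G^0$. Hence some power of
$\Ad_G\gamma$ is unipotent, which contradicts \eqref{modular}.

So $\rho$ is non-trivial on $\Lambda$, and therefore on a nilpotent subgroup of
finite index in $\Lambda$. The cohomology of a nilpotent group with
coefficients in a non-trivial real character vanishes. By the transfer and the
Hochschild--Serre spectral sequence, the cohomology of $\Gamma$ with
coefficients in $\rho^{\pm1}$ vanishes too. Since $M$ is aspherical, this
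computes the cohomology of $d_\lambda$.
\end{proof}

The hypotheses on $\Gamma$ hold for central extensions, by finitely generated
abelian groups, of cocompact lattices in linear semisimple Lie groups. These
are the groups which arise from compact aspherical locally homogeneous spaces
of reductive groups. For such manifolds, Corollary~\ref{exact} extends the
equation $\omega=d_\lambda\phi$ of \cite{ACHK} to all strict lcK structures,
with no invariance assumption on the metric or on the complex structure.

\medskip
Both cases of Theorem~\ref{main} occur. In the following examples we use the
standard consequence of F\o lner's criterion that a representation of $\Gamma$
is tempered if it comes from a multiple of the regular representation of a
quotient by an amenable normal subgroup, and that every unitary representation
of an amenable group is tempered.

\medskip
\noindent{\bf Example 1:} Let $P$ be the Sasaki circle bundle of an ample line
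bundle over a compact quotient of a bounded symmetric domain $\mathcal D$. The
Bergman map of $\mathcal D$ gives a tempered map of rank $n-1$ for the Vaisman
manifold $M=S^1\times P$. Here $Y=\mathcal D$, the group $G$ is discrete,
$\Lambda\cong\bZ^2$, and the leaves are the orbits of the Lee and Reeb fields.
This is case (i).

\medskip
\noindent{\bf Example 2:} Let $L$ be a number field with real embeddings
$\tau_1,\dots,\tau_s$, $s\ge1$, and exactly one pair $\tau,\bar\tau$ of complex
embeddings. Let $U$ be a subgroup of finite index in the group of totally
positive units, and let $\mathbb H$ be the upper half-plane. The
Oeljeklaus--Toma manifold
\[ M=(\mathbb H^s\times\bC)/(\mathcal O_L\rtimes U) \]
is lcK \cite{OT}, and for $s=1$ it is an Inoue surface. The Bergman map of
$\mathbb H^s$ is a tempered map with $m=1$, $Y=\mathbb H^s$,
$G=\bR^s\rtimes U$ and $\Lambda=\mathcal O_L$. This is case (ii), and
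\eqref{modular} becomes the norm relation
\[ \rho(u)=|\tau(u)|^2=\big(\tau_1(u)\cdots\tau_s(u)\big)^{-1},\qquad u\in U. \]

\end{document}
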